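# Many-fermion transport in quantum cascade laser structures: optimal decay rate and Zeno jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-level cascade proposed as a cold-atom simulator of quantum cascade lasers (QCLs). Its optimal working points have so far been determined numerically for a single particle. We treat the many-fermion problem. For every ring of at least three wells and every filling, with interactions and disorder of bounded strength, we determine the stationary current as a function of the decay rate, up to a factor independent of size and filling. The optimal decay rate is always of the order of the tunneling amplitude. We then show that the one-particle design rule fails at finite density. One particle is fastest when laser coupling and decay rate diverge together. In this limit a long cascade with up to one fermion per well jams, because the quantum Zeno effect pins rare Pauli-blocked configurations. The many-fermion current therefore has a joint optimum at finite parameters, which the one-particle current lacks.

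## 1 Introduction

A QCL [1] produces light by passing each electron through a long sequence of quantum wells. Its design rests on a balance between coherent tunneling and irreversible decay, commonly described by density-matrix models with a few levels per period [2,3]. Trombettoni *et al.* [4] proposed to realize a minimal model of this kind with ultracold fermions. They solved it numerically for one particle in one or two wells, and found couplings that maximize the current and the stimulated emission. They left the many-fermion problem, with interactions and disorder, to a future experiment.

Related chains have been studied as quantum exclusion processes [5]. Roy and Sarkar [6] recently proved superdiffusion for a uniform chain in which Bernoulli product states are stationary. In the cascade, coherent and dissipative bonds alternate, and the stationary state is unknown. Semidefinite programming can certify stationary values even in infinite systems [7,8], but it does so numerically, for given parameters. We are not aware of an analytical result locating the optimum of the cascade at finite filling.

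In this paper we obtain two such results without constructing the stationary state. Theorem 1 locates the optimal decay rate for all fillings, with interactions and disorder. Theorem 2 shows that Pauli blocking destroys the one-particle optimum and replaces it by a finite one.

## 2 Cascade model

### 2.1 Hamiltonian and dissipation

We place $N$ spinless fermions on a ring of $L$ wells and set $\hbar=1$. Well $j$ contains the upper laser level $b_j$, the lower laser level $c_j$ and the lowest level $a_{j+1}$. These are the states $|j,1\rangle,|j,2\rangle,|j,3\rangle$ of Ref. [4]. The dynamics is

$$\dot\rho=-i[H,\rho]+\gamma\sum_j\Big(\Lambda_j\rho\Lambda_j^\dagger-\tfrac12\{q_j,\rho\}\Big),\tag{1}$$

$$H=\sum_j\big(\tau_j\,a_j^\dagger b_j+\Omega_j\,b_j^\dagger c_j+\text{h.c.}\big)+V,\qquad \Lambda_j=a_{j+1}^\dagger c_j,\qquad q_j=\Lambda_j^\dagger\Lambda_j=n_{c_j}(1-n_{a_{j+1}}).$$

Here $\tau_j,\Omega_j>0$, and $V$ is any real function of the occupation numbers. It includes on-site disorder and density–density interactions of any range. The *clean* model has $V=0$, $\tau_j=\tau$ and $\Omega_j=\Omega$, and is the model of Ref. [4].

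We call the triple $(a_j,b_j,c_j)$ *stage* $j$. Its occupation $n_j$ commutes with $H$ and changes only by jumps. Averaging over the phases $e^{i\theta_jn_j}$, we may assume that a stationary state commutes with all $n_j$. If the levels are ordered along the ring, all hopping matrix elements are positive. The only fermionic sign is an overall sign of $\Lambda_L$, which drops out.

### 2.2 Current and emission rate

In a stationary state the same current crosses every bond:

$$J=\gamma\langle q_j\rangle=\tau_j\langle I_j\rangle=i\Omega_j\langle b_j^\dagger c_j-c_j^\dagger b_j\rangle,\qquad I_j=i(a_j^\dagger b_j-b_j^\dagger a_j).\tag{2}$$

Thus $J$ is also the net rate of stimulated emission per well, and $J\le\min(\tau_j,\Omega_j)$. We write

$$\nu=N/L,\qquad m=\min(\nu,3-\nu).$$

We do not assume that the stationary state is unique, and denote the largest stationary current by $\mathcal J$. A limit of stationary states is stationary, so $\mathcal J$ attains its maximum on compact sets of parameters.

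## 3 Dynamics of few particles

### 3.1 One fermion

Consider the clean model with $N=1$. Every jump puts the particle in level $a$ of the next stage. Let $X$ be the time integral of its unnormalized density matrix up to the following jump. It solves $GX+XG^\dagger=-|a\rangle\langle a|$, where $G=-iH-\frac\gamma2|c\rangle\langle c|$. With $A=\tau^2+\gamma^2/4$, substitution verifies

$$X_{ab}=\frac{i}{2\tau},\quad X_{bc}=\frac{i}{2\Omega},\quad \gamma X_{ac}=\frac\tau\Omega-\frac\Omega\tau,\quad \gamma X_{cc}=1,\quad \gamma X_{bb}=\frac A{\Omega^2},\quad \gamma X_{aa}=\frac A{\Omega^2}-1+\frac{\Omega^2}{\tau^2}.$$

The mean time between jumps is $\operatorname{tr}X$. The current and the inversion $\Delta N=\langle n_{b_j}-n_{c_j}\rangle$ are therefore

$$LJ=\frac{\gamma\tau^2\Omega^2}{\Omega^4+2\tau^2A},\qquad L\,\Delta N=\frac{\tau^2(A-\Omega^2)}{\Omega^4+2\tau^2A}.\tag{3}$$

The emission proxy $\Omega^2\Delta N$ of Ref. [4] and the current are maximal, respectively, at

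$$\Omega_1^2=\sqrt{4\tau^4+2\tau^2A}-2\tau^2,\qquad \Omega_2^2=\tau\sqrt{2A}.$$

For $\gamma=5\tau$ this gives $1.52\,\tau$ and $1.95\,\tau$, in agreement with Ref. [4]. At large $\gamma$ both optima follow the ridge $\Omega^2\simeq\gamma\tau/\sqrt2$. Along $\Omega=\Omega_2$ the current $LJ$ increases monotonically to $\tau/\sqrt2$. One particle thus has no finite optimum.

### 3.2 Two wells with two fermions

A second fermion already changes the picture. In the clean model with $L=N=2$, put one fermion in each stage and let

$$|\Psi\rangle=(\tau^2-\Omega^2)|aa\rangle-\tau^2|bb\rangle+\tau\Omega\big(|ac\rangle+|ca\rangle\big).\tag{4}$$

One checks that $H|\Psi\rangle=\Lambda_1|\Psi\rangle=\Lambda_2|\Psi\rangle=0$. Hence the two-well ring has a stationary state with zero current for all couplings. Two-particle dark states of a similar kind occur in triple quantum dots [9]. Theorem 1 shows that this obstruction disappears for $L\ge3$.

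## 4 Dynamics at finite filling

### 4.1 Comparable coherent couplings

**Theorem 1.** *Fix $K\ge1$. Assume that $\tau/K\le\tau_j,\Omega_j\le K\tau$, and that moving one fermion within a stage changes $V$ by at most $K\tau$. There is $\kappa>0$, depending only on $K$, such that for all $L\ge3$, $0<N<3L$ and $\gamma>0$, every stationary state satisfies*

$$\kappa\,m\,\frac{\gamma\tau^2}{\gamma^2+\tau^2}\;\le\;J\;\le\;m\,\min\Big\{\gamma,\ \frac{4(\tau_{\max}^2+\Omega_{\max}^2)}{\gamma}\Big\}.\tag{5}$$

*The upper bound holds for arbitrary couplings and arbitrary $V$.*

The right-hand side is at most $(1+8K^2)\,m\gamma\tau^2/(\gamma^2+\tau^2)$, so the two bounds differ by a constant factor. An optimal decay rate therefore exists, and $\gamma_{\rm opt}/\tau$ lies in a compact subset of $(0,\infty)$ that depends only on $K$. The maximal current is of order $m\tau$. In particular, no interaction or disorder in this class can stop the cascade, even at commensurate filling.

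To prove the upper bound, first note that $q_j\le n_{c_j}$ and $q_j\le1-n_{a_{j+1}}$. Averaging over $j$ gives $J\le\gamma m$.

Next, stationarity of $q_j$ reads $J=\langle i[H,q_j]\rangle$. The potential $V$ drops out, and only two hopping terms contribute. By the Cauchy–Schwarz inequality,

$$J\le2\sqrt{J/\gamma}\,\big(\Omega_j\sqrt{r_j}+\tau_{j+1}\sqrt{r_j'}\big),\qquad r_j=\langle n_{b_j}(1-n_{a_{j+1}})\rangle,\quad r'_j=\langle n_{c_j}(1-n_{b_{j+1}})\rangle .$$

Since $\sum_j(r_j+r_j')\le mL$, some $j$ has $r_j+r_j'\le m$. This gives the second bound, which expresses the Zeno effect [10].

The lower bound is proved in Appendix A. Its main difficulty is to exclude separation into full and empty regions, which would leave almost every bond idle.

### 4.2 Strong laser coupling

We now vary $\Omega$ and $\gamma$ together in the clean model. Stationarity of $a_j^\dagger c_j$ gives

$$i\tau\langle b_j^\dagger c_j\rangle-i\Omega\langle a_j^\dagger b_j\rangle=\tfrac\gamma2\,\big\langle a_j^\dagger c_j\,(q_{j-1}+q_j)\big\rangle .$$

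The right-hand side has modulus at most $\sqrt{\gamma J}$. Taking real parts and using Eq. (2), we obtain

$$J\le\frac{4\gamma\tau^2\Omega^2}{(\Omega^2-\tau^2)^2}\qquad(\Omega>\tau).\tag{6}$$

By Eqs. (2), (5) and (6), the current vanishes at the boundary of parameter space, except possibly when $\Omega,\gamma\to\infty$ with $\Omega^2/\gamma$ of order $\tau$. This exception contains the one-particle ridge, where independent particles would carry the current $\nu\tau/\sqrt2$. Fermions do not.

**Theorem 2.** *There are numbers $\delta_L$, with $\delta_L\to0$ as $L\to\infty$, such that for the clean model and all $1\le N\le L$,*

$$\limsup\mathcal J(\Omega,\gamma)\le\delta_L\,\tau .\tag{7}$$

*The limit is taken at fixed $\tau$, $L$ and $N$, as $(\Omega,\gamma)$ leaves every compact subset of $(0,\infty)^2$.*

Theorem 1 gives $\mathcal J(\tau,\tau)\ge\kappa\nu\tau/2$ for $\nu\le1$. Hence, for each $\nu_0>0$ and all sufficiently large $L$, **the current at any filling $\nu_0\le\nu\le1$ attains its global maximum at finite, nonzero $\Omega$ and $\gamma$.** Far along the one-particle ridge it is at most a fraction $2\delta_L/(\kappa\nu_0)$ of this maximum.

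The proof, in Appendix B, rests on the following mechanism. Suppose a stage is full and the next level $a$ is occupied. The full stage cannot decay, and it continuously monitors that level. The Zeno effect then pins the blocking fermion for a time of order $\gamma/\tau^2$. A suitable encounter of four fermions creates such a blockade with probability at least of order $\tau/\gamma$. The two powers of $\gamma$ cancel. However, a blockade can form anywhere, and a single one stops the whole ring.

Jams caused by long pauses are known in classical exclusion processes [11], where the pauses are put in by hand. Current suppression by nearly dark states is known in strongly interacting boundary-driven chains [12]. Here the pauses arise from Eq. (1) with $V=0$.

## 5 Summary

We have extended the optimization of the three-level cascade from one particle to finite density. The existence of an optimal decay rate survives Pauli blocking, interactions and disorder, and Eq. (5) fixes its scale. The one-particle rule $\Omega^2\sim\gamma\tau\to\infty$ does not survive. A cold-atom simulator could test this by following the current along that ridge at increasing filling.

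The constants $\kappa$ and $\delta_L$ are not optimized, so the many-body results give scales rather than numerical values of the optimum. Theorem 2 concerns the clean model with at most one fermion per well on average, and takes the limit in the couplings before the limit in $L$. The opposite order of limits, higher fillings and the many-body inversion remain open.

## Appendix A: Lower bound on the current

We set $\tau=1$. Constants $C$ depend only on $K$.

### A.1 Locating the bottlenecks

We use a soft maximum of the height function, a standard device for interface growth. Define heights and weights by

$$z_j-z_{j-1}=n_j-\nu,\qquad \sum_jz_j=0,\qquad Z=\sum_je^{z_j},\qquad p_j=e^{z_j}/Z .$$

The jump $\Lambda_k$ raises all heights by $1/L$ and then lowers $z_k$ by 1. It changes $\log Z$ by $1/L+\log(1-\beta p_k)$, where $\beta=1-e^{-1}$. Since $Z$ commutes with $H$, stationarity of $\log Z$ gives

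$$J\ge\beta\gamma\sum_k\langle q_kp_k\rangle.\tag{8}$$

Call $j$ *active* if $n_j>n_{j+1}$, or if $n_{j-1}=n_j=n_{j+1}\in\{1,2\}$. Every configuration has an active index. Between consecutive active indices $s<t$, the sequence $n_{s+1},\dots,n_t$ is nondecreasing. It consists of zeros, then at most four entries from $\{1,2\}$, then threes.

The height falls with slope $\nu$ along the zeros and rises with slope $3-\nu$ along the threes. Summing two geometric series,

$$\sum_{s<k\le t}e^{z_k}\le\Big(\frac1\nu+4e^6\Big)e^{z_s}+\Big(1+\frac1{3-\nu}\Big)e^{z_t}.$$

In every configuration, therefore,

$$\sum_{j\ \rm active}p_j\ge m/C.\tag{9}$$

### A.2 A local estimate

Fix $j$ and an active occupation pattern on the two or three stages concerned. Let $\Pi$ project on this pattern, and put

$$\mu=\langle p_j\Pi\rangle,\qquad E_j=\gamma\sum_{|k-j|\le2}\langle q_kp_k\rangle+\gamma\sum_k\langle q_kp_kp_j\rangle .$$

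We claim that

$$\mu\le C(\gamma+\gamma^{-1})E_j.\tag{10}$$

By Eq. (8), $\sum_jE_j\le6J/\beta$. Summing Eq. (10) over patterns and over $j$, and using Eq. (9), then proves the lower bound.

To prove the claim, let $X=\Pi X\Pi$ act on the chosen stages, and write down the stationarity of $p_jX$.

- A jump $\Lambda_k$ that does not touch these stages commutes with $X$ and changes $p_j$ by at most $2p_jp_k$. It contributes at most $2\gamma\|X\|\langle q_kp_kp_j\rangle$.
- A jump that touches them has $|k-j|\le2$, so $p_j\le e^6p_k$. Its gain term is at most $C\|X\|E_j$. Its anticommutator is at most $\gamma\|X\|\langle p_jq_k\rangle^{1/2}\mu^{1/2}\le C\|X\|\sqrt{\gamma E_j\mu}$.

Suppose $\mu>0$ and $\eta=(\gamma+\gamma^{-1})E_j/\mu\le1$, since otherwise Eq. (10) holds. The state $\omega(\cdot)=\langle p_j\Pi\,\cdot\,\Pi\rangle/\mu$ then obeys

$$|\omega([H,X])|\le C\sqrt\eta\,\|X\|,\qquad \omega(q_k)\le C\eta\tag{11}$$

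for the bonds $k$ between the chosen stages.

For a vector $\varphi$ in the pattern, define the seminorm $\|\varphi\|_\omega=\omega(|\varphi\rangle\langle\varphi|)^{1/2}$. Let $h$ be the hopping Hamiltonian of the chosen stages, and $\sigma$ one of their configurations. For $X=|\sigma\rangle\langle h\sigma|$ we have

$$[h,X]=|h\sigma\rangle\langle h\sigma|-|\sigma\rangle\langle h^2\sigma| .$$

Moreover, $[V,X]$ equals $|\sigma\rangle\langle\sigma|$ times an operator of norm at most $C$. The remaining terms of $H$ commute with $X$. Equation (11) and the Cauchy–Schwarz inequality give

$$\|h\sigma\|_\omega^2\le C\big(\|\sigma\|_\omega+\sqrt\eta\big).\tag{12}$$

Call $\varphi$ *negligible* if $\|\varphi\|_\omega\le C\eta^\alpha$, with $C,\alpha>0$ depending only on $K$. Configurations with $q_k=1$ are negligible. So are bounded linear combinations of negligible vectors, and so is $h\sigma$ whenever $\sigma$ is.

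We show next that every configuration is negligible. Then $1=\omega(\Pi)\le C\eta^{2\alpha}$ bounds $\eta$ from below, which proves Eq. (10).

### A.3 Propagation through the configurations

The following procedure is the zero-forcing rule of quantum control theory [13], supplemented by one linear elimination. Exchanging particles with holes and reversing the chain preserves the problem. It therefore suffices to treat five patterns.

*Patterns $(3,0)$, $(2,0)$, $(1,0)$.* Configurations with $c$ occupied in the first stage are negligible. Applying $h$ at most twice gives the others.

*Pattern $(2,1)$.* Write $xy$ for a hole at $x$ in the first stage and a particle at $y$ in the second. The words $ab,ac,bb,bc$ have $q=1$. Applying $h$ to $ab,bc,aa,cc,ba$ in turn yields $aa,cc,ba,cb,ca$.

*Pattern $(1,1,1)$.* A word now lists the three particle positions. Words containing $cb$ or $cc$ are negligible. Applying $h$ to the words $ccx$ and $xcc$ yields all words containing $bc$. Applying it to $bcb,cbb,bbc,cbc$ yields $bbb,cab,bac,cac$.

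Number the three stages $1,2,3$. Applying $h$ to $cba,cab,abc,bac,bbb$ shows that the following combinations are negligible:

$$\Omega_1\,bba+\tau_2\,caa,\qquad \Omega_1\,bab+\tau_3\,caa,\qquad \Omega_3\,abb+\tau_2\,aac,\qquad \Omega_3\,bab+\tau_1\,aac,$$

$$\tau_1\,abb+\tau_2\,bab+\tau_3\,bba .$$

By the first four, the three terms of the last combination are equal up to negligible vectors. Hence $abb,bab,bba,caa,aac$ are all negligible. Finally, $h$ applied to $acb,caa,aca,aac,baa$ yields $aca,baa,aba,aab,aaa$. This exhausts the 27 words and completes the proof of Theorem 1.

## Appendix B: Collapse of the current at strong coupling

We set $\tau=1$, $\epsilon=1/\Omega$ and $\Gamma=4\Omega^2/\gamma$. Fix $B>1$ and a sequence of parameters leaving every compact set. By passing to subsequences, we may assume that all limits below exist.

If $\gamma\to0$ or $\Omega\to0$, then $J\to0$. Otherwise, if $\lim\Gamma\notin[1/B,B]$, Eqs. (5) and (6) give $\lim J\le16/B$. It remains to treat $\epsilon\to0$ with $\lim\Gamma\in[1/B,B]$. Error terms $o(1)$ and $O(\epsilon^k)$ may depend on $L$. The constants $C$ and $\kappa'$ depend only on $B$.

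Write $H=T+\Omega R$, with $T$ the tunneling term, and put $D=\sum_jq_j$. The evolution between jumps is generated by $G=-iH-\frac\gamma2D$. Let $P$ project on $D=0$.

Let $w_j$ be the occupation of *well* $j$, and $Q=\sum_j\max(w_j-1,0)$ the number of excess particles. Only $T$ changes the $w_j$. Let $\Pi_0$ project on $D=Q=0$, where each well is empty or holds one fermion in $a$ or $b$. The operator $PRP$ exchanges the two allowed states of a doubly occupied well and vanishes on the other well states. Hence, on the range of $P$,

$$e^{i\pi PRP}=(-1)^Q.\tag{13}$$

We will often *seal* the ring with two empty stages. As long as no fermion jumps into either, the two arcs between them evolve independently. Each is an open chain with an absorbing last bond, for which $q=n_c$.

### B.1 Reduced dynamics

On the range of $\Pi_0$ define the reduced model, with no-jump generator and jump operators

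$$G_0=-i\Pi_0T\Pi_0-\tfrac\Gamma2\sum_jn_{b_j},\qquad \sqrt\Gamma\,a_{j+1}^\dagger b_j .$$

This is the usual adiabatic elimination of the levels $c$ [14]. We need it in the following form.

**Lemma.** *On the ring or an open chain, consider an event specified by the jumps in $[0,1]$ and by the final configuration. Let $F$ be the positive operator whose initial expectation value is its probability, and $F_0$ the same operator in the reduced model. Then $F\ge\Pi_0F_0\Pi_0-o(1)$. Moreover, $\Pi_0e^{tG}\to e^{tG_0}\Pi_0$ uniformly on $[0,1]$.*

*Proof.* Let $\psi=e^{tG}v$ with $\|v\|=1$. The loss of norm gives $\gamma\int\|(1-P)\psi\|^2dt\le1$. So $\psi$ and $\chi=\Omega(1-P)\psi$ have weak limits $\psi_*=P\psi_*$ and $\chi_*$ in $L^2(0,1)$. Dividing $\dot\psi=G\psi$ by $\Omega$ gives

$$iR\psi_*=-(2/\Gamma)D\chi_* .$$

Projecting with $P$ shows that $\psi_*$ has no component with $Q=1$. Projecting on $Q=0$ shows that this part of $\chi_*$ is $-\frac{i\Gamma}2R\Pi_0\psi_*$.

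Now $\Pi_0\dot\psi=-i\Pi_0T\psi-i\Pi_0R\chi$ is bounded in $L^2$ and converges weakly to $G_0\Pi_0\psi_*$. This gives the uniform convergence. It also gives the weak limit

$$\sqrt\gamma\,\Pi_0\Lambda_je^{tG}\rightharpoonup-i\sqrt\Gamma\,a_{j+1}^\dagger b_j\,e^{tG_0}\Pi_0 .$$

The amplitude of a jump record is a product of factors $\sqrt\gamma\Lambda_je^{tG}$ in independent waiting times, followed by a final propagator. Its projection by $\Pi_0$ therefore converges weakly, up to a phase, to the reduced amplitude. The $L^2$ norm is weakly lower semicontinuous, and the Hilbert space is finite dimensional. The operator inequality follows. ∎

The reduced model has no full stage, and each of its jumps has rate at most $\Gamma$.

### B.2 Only the sector $Q=0$ carries current

In a stationary state $\langle D\rangle=LJ/\gamma=O(\epsilon^2)$. Compress Eq. (1) with $P$. The jump term has trace norm at most $LJ$, so $[PRP,P\rho P]=O(\epsilon)$. By Eq. (13), the limiting state commutes with $(-1)^Q$. Hence any fixed operator that changes $Q$ by $\pm1$ has expectation value $o(1)$.

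The forward hops that preserve $Q$ act on $(w_{j-1},w_j)$ as

$$(1,0)\to(0,1),\qquad (x,y)\to(x-1,y+1)\quad\text{with }x\ge2,\ y\ge1 .$$

Call a *string* a run of singly occupied wells, possibly of length zero, with an empty well on its left and a multiply occupied well on its right. We call the latter the end of the string. Since $N\le L$, every configuration with $Q\ge1$ has an empty well and thus a string.

Each of the hops above either leaves all strings and their ends unchanged, or lengthens one string by a well whose fermion is in $b$ or $c$. Let $s_j$ indicate that well $j$ belongs to a string. Then $\sum_js_jn_{a_{j+1}}$ is conserved by $R$ and by these hops, and it increases at each jump inside a string. Its stationarity gives $\gamma\langle s_jq_j\rangle=o(1)$.

Stationarity of $s_jb_j^\dagger c_j$ now yields

$$|\langle s_j(n_{b_j}-n_{c_j})\rangle|\le\frac{\gamma}{2\Omega}\langle s_jq_j\rangle^{1/2}+O(\epsilon)=o(1).$$

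So the probability of finding $b$ or $c$ occupied in a string is $o(1)$. By the Cauchy–Schwarz inequality, hops that lengthen a string carry current $o(1)$.

For $Q\ge1$, let $\Phi$ be the average of $\sum_k[(k-d)\bmod L]\,w_k$ over the ends $d$ of all strings. Put $\Phi=0$ for $Q=0$. A hop from well $d-1$ into well $d$ changes $Q$. Every forward hop with $Q\ge1$ that preserves $Q$ and the strings therefore raises $\Phi$ by exactly 1. Stationarity of $\Phi$ shows that these hops also carry total current $o(1)$.

Call a bond between wells an *interface* if $w_{j-1}\ne w_j$, and let $\mathcal N$ be the number of interfaces. We have shown that

$$LJ=\sum_j\langle\Pi_0I_j\Pi_0\rangle+o(1)\le\langle\Pi_0\,\mathcal N\rangle+o(1).\tag{14}$$

### B.3 Rate of blockades

Say that a *blockade* starts when a jump fills a stage, no stage was full just before, and this stage stays full for at least a time $\gamma$. Successive blockades start at least $\gamma$ apart. Their stationary rate is thus at most $1/\gamma=\Gamma\epsilon^2/4$.

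Let $Y_j$ project on the stage occupations $(0,1,2,1,0)$ centered at $j$. We will deduce that

$$\sum_j\langle\Pi_0Y_j\rangle\le C+o(1).\tag{15}$$

Seal the ring with the two empty stages of the pattern. Label a configuration of the three inner stages by a word $xyz$. Here $x$ is the particle in the first stage, $y$ the *hole* in the second and $z$ the particle in the third. Then

$$D=\mathbf 1_{x=c,\,y=a}+\mathbf 1_{y\ne c,\,z\ne a}+\mathbf 1_{z=c}.$$

The only word in the range of $\Pi_0$ is $acb$, and $G_0=-\Gamma$ on it. We denote each amplitude of $e^{tG}v$ by its word.

*Survival.* A jump from the first stage to the second fills the latter. It leaves the fermion of the third stage with amplitudes $(caa,cab,cac)$. Until the next jump out of the second or third stage, this fermion evolves independently of the rest of the ring, with generator

$$G'=-\begin{pmatrix}0&i&0\\ i&\gamma/2&i\Omega\\0&i\Omega&\gamma\end{pmatrix}.$$

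The equation $\lambda=-[\gamma/2+\lambda+\Omega^2/(\gamma+\lambda)]^{-1}$ gives an eigenvalue $\lambda=-(2+o(1))/\gamma$, with eigenvector $(1,O(\epsilon^2),O(\epsilon^3))$. Since $G'$ is symmetric, this is also a left eigenvector. Words with $D\ge1$, which we call damped, are $O(\epsilon)$ in $L^2$.

Let $W$ be the probability operator, on the inner arc, for the event that its first jump is this one, occurs in $[0,1]$, and is followed by survival for a time $\gamma$. With $u=caa/\epsilon^2$, the left eigenvector gives

$$\|u\|_{L^2(0,1)}^2\le C\epsilon^{-2}\langle v|W|v\rangle+o(1).\tag{16}$$

*Creation.* Take convergent unit vectors $v$ with $\langle v|W|v\rangle=O(\epsilon^2)$, so that $u$ is bounded in $L^2$. In what follows, $O(\epsilon^k)$ is meant after integration against a test function on $(0,1)$. Such estimates are preserved by $\partial=i\,d/dt$. The equations we need are

$$\begin{aligned}
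\partial\,aaa&=baa+aba+aab, & \partial\,baa&=aaa+bba+bab+\Omega\,caa,\\
\partial\,aba&=aaa+bba+abb+\Omega\,aca, & \partial\,aca&=acb+bca+\Omega\,aba,\\
\partial\,bba&=aba+baa+bbb+\Omega(cba+bca), & \partial\,cca&=ccb+\Omega(cba+bca),\\
\partial\,bca&=aca+bcb+\Omega(bba+cca), & \partial\,cba&=caa+cbb+\Omega(bba+cca),\\
\partial\,bcb&=acb+bca+\Omega(ccb+bbb+bcc), & \partial\,ccb&=cca+\Omega(bcb+cbb+ccc),\\
\partial\,caa&=cba+cab+\Omega\,baa-\tfrac{i\gamma}2\,caa. &&
\end{aligned}$$

The equations for $aba$ and $ccb$ give $aca,bcb=O(\epsilon)$. A damped word is $O(\epsilon^2)$ if all words coupled to it by $\Omega$ are $O(\epsilon)$. This applies to $aab,bab,bbb,bcc$. The equations for $aca$ and $bcb$ then give

$$aba=-\epsilon(acb+bca)+O(\epsilon^2),\qquad ccb=aba+O(\epsilon^2).$$

The equation for $cca$ gives $cba+bca=O(\epsilon)$. Subtracting the equations for $bca$ and $cba$ gives $\partial(bca-cba)=O(\epsilon)$. Hence

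$$\partial\,bca=O(\epsilon),\qquad\partial\,cba=O(\epsilon).\tag{17}$$

The equation for $cba$ now gives $bba+cca=O(\epsilon^2)$. Subtracting the equations for $bba$ and $cca$, we find $2\,\partial\,bba=baa+O(\epsilon^2)$. Differentiate the equation for $baa$ and insert this relation and the equation for $aaa$:

$$\epsilon(acb+bca)=(\tfrac32-\partial^2)\,baa+\epsilon\,\partial u+O(\epsilon^2).$$

The equation for $caa$ reads $baa=\epsilon(2iu/\Gamma-cba)+O(\epsilon^2)$. Substituting it, differentiating once more and using Eq. (17), we obtain

$$\partial\,acb=\frac{2i}\Gamma\,\partial\big(\tfrac32-\partial^2\big)u+\partial^2u+O(\epsilon).$$

By the Lemma, $acb$ converges to $e^{-\Gamma t}v_{acb}$. Integration against a fixed nonnegative test function gives $|v_{acb}|\le C\|u\|_{L^2}+o(1)$. Together with Eq. (16) and compactness of the unit sphere, this proves the operator inequality

$$W\ge\epsilon^2\big(\kappa'\,|acb\rangle\langle acb|-o(1)\big),\qquad\kappa'>0.\tag{18}$$

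*The outer arc.* Let $S$ be the probability operator for the event that, throughout $[0,1]$, the outer arc has no full stage and loses no fermion. By the Lemma, $S\ge e^{-\Gamma}\Pi_0-o(1)$ on that arc. A blockade starts at stage $j$ during $[0,1]$ with probability at least

$$\langle Y_j\,(W\otimes S)\rangle\ge\epsilon^2\big(\kappa'e^{-\Gamma}\langle\Pi_0Y_j\rangle-o(1)\big).$$

The sum of these probabilities is at most $\Gamma\epsilon^2/4$. This proves Eq. (15).

### B.4 From blockades to the current

It remains to show that many interfaces force the pattern $Y_j$ to appear. In the reduced model, consider two kinds of jumps:

- (i) a jump from a nonempty stage into an empty one;
- (ii) the jump $(0,1,1,1,0)\to(0,0,2,1,0)$.

Each has nonzero amplitude from every vector with the required stage occupations. Indeed, suppose that $a_{k+1}^\dagger b_ke^{tG_0}v=0$ for all $t$, so that all components with $b_k$ occupied vanish.

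In case (i), a doubly occupied stage always has $b_k$ occupied. For a singly occupied stage, the hop $a_k\to b_k$ is allowed, so the components with $a_k$ occupied vanish too. In case (ii), the allowed configurations form the path $bbb,abb,aab,aaa$, and vanishing propagates from $bbb$ along it. In both cases $v=0$.

By analyticity in the waiting times, any finite sequence of such jumps occurs within unit time with positive probability.

Now take a configuration in the range of $\Pi_0$, and a window of $M$ bonds containing at least 30 interfaces. Its wells can be cut into four consecutive pieces containing at least, in this order, two empty wells, four fermions, seven empty wells and two empty wells. A piece of $l$ wells contains $l-1$ complete stages. The first and last pieces therefore each contain an empty stage.

Seal the ring with these two stages and number them $0$ and $g+1$. Let the inner arc hold $r$ fermions, the fourth being in stage $x$. Wells $x,\dots,g$ contain all the later fermions and at least seven empty wells. Hence $g-x\ge(r-4)+6$. We reach the pattern in three steps.

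1. Push the later fermions forward by jumps (i) as far as possible within the arc. They end in consecutive stages terminating at $g$, so stages $x+1,\dots,x+6$ are empty.
2. Move the fourth, third, second and first fermions by jumps (i) to stages $x+5$, $x+4$, $x+3$ and $x+1$.
3. Apply jump (ii), then advance the first fermion twice. Stages $x+2,\dots,x+6$ now hold $(0,1,2,1,0)$.

The outer arc loses no fermion during $[0,1]$ with probability at least $e^{-\Gamma}$. There are finitely many inner patterns, and their unit vectors and the allowed values of $\Gamma$ form compact sets. The whole history therefore has probability bounded below in terms of $M$ and $B$ alone.

Apply the Lemma on the ring and use stationarity. For each window,

$$\big\langle\Pi_0\,\mathbf 1_{\text{at least 30 interfaces}}\big\rangle\le C(M,B)\sum_{j\in\text{window}}\langle\Pi_0Y_j\rangle+o(1).$$

Each bond lies in $M$ windows. So $\mathcal N$ is at most $30L/M$ plus the number of windows with at least 30 interfaces. Equations (14) and (15) now give, for $L\ge M+3$,

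$$\lim J\le\frac{30}M+\frac{C'(M,B)}L .$$

Define $\delta_L$ as the infimum of $\max\{16/B,\ 30/M+C'(M,B)/L\}$ over $B>1$ and $30\le M\le L-3$, and set $\delta_L=1$ if $L<33$. Then Eq. (7) holds and $\delta_L\to0$. This completes the proof of Theorem 2.

## References

[1] J. Faist *et al.*, Science **264**, 553 (1994).

[2] R. F. Kazarinov and R. A. Suris, Sov. Phys. Semicond. **5**, 707 (1971).

[3] C. Jirauschek and T. Kubis, Appl. Phys. Rev. **1**, 011307 (2014).

[4] A. Trombettoni, F. Scazza, F. Minardi, G. Roati, F. Cappelli, L. Consolino, A. Smerzi and P. De Natale, Adv. Quantum Technol. **4**, 2100044 (2021); arXiv:2104.12843.

[5] K. Temme, M. M. Wolf and F. Verstraete, *Stochastic exclusion processes versus coherent transport*, arXiv:0912.0858.

[6] B. Roy and R. S. Sarkar, *Superdiffusive transport in coherent asymmetric exclusion*, arXiv:2612.50155.

[7] L. Mortimer *et al.*, *Certifying steady-state properties of open quantum systems*, arXiv:2410.13646.

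[8] M. Frías Pérez and A. Acín, *Local certification of many-body steady states*, arXiv:2602.06487.

[9] C. Pöltl, C. Emary and T. Brandes, *Two-particle dark state in the transport through a triple quantum dot*, arXiv:0905.2087.

[10] P. Facchi and S. Pascazio, J. Phys. A **41**, 493001 (2008).

[11] J. Wang, B. Pfeuty, Q. Thommen, M. C. Romano and M. Lefranc, *Minimal model of transcriptional elongation processes with pauses*, arXiv:1411.4978.

[12] J. J. Mendoza-Arenas, T. Grujic, D. Jaksch and S. R. Clark, *Dephasing enhanced transport in nonequilibrium strongly correlated quantum systems*, arXiv:1302.5629.

[13] D. Burgarth, D. D'Alessandro, L. Hogben, S. Severini and M. Young, *Zero forcing, linear and quantum controllability for systems evolving on networks*, arXiv:1111.1475.

[14] F. Reiter and A. S. Sørensen, Phys. Rev. A **85**, 032111 (2012).
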